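\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
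\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{$p$-adic Borcherds products as limits of Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $p$-adic Borcherds products which Darmon--Gehrmann--Lipnowski attach to a definite quadratic space of dimension at least five come from a Shimura variety: after pullback along the crystalline period map, they are $p$-adic limits of classical Borcherds products. The proof rests on a contraction estimate for a Hecke operator at $p$. As a further application, we prove that certain $p$-adic limits of modular polynomials at singular moduli are algebraic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $j$ be the modular invariant on the complex upper half-plane. For an integer $N\geq 1$, the modular polynomial $\Phi_N\in\Z[X,Y]$ is characterized by
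\[
\Phi_N(j(\tau_1),j(\tau_2))=\prod_{g}\bigl(j(\tau_1)-j(g\tau_2)\bigr),
\]
where $g$ runs through all integral $2\times2$ matrices of determinant $N$ modulo $\SL_2(\Z)$. It vanishes at the pairs of elliptic curves that are related by an isogeny of degree $N$. These polynomials are the simplest examples of Borcherds products. In general, a rational quadratic space $U$ of signature $(n,2)$ gives rise to a Shimura variety $S$ of dimension $n$, which carries special divisors $Z(m,\beta)$ indexed by a positive rational number and a coset of a lattice. Borcherds \cite{Bor98,Bor99} constructs functions whose divisor is a prescribed combination of the $Z(m,\beta)$, provided that the coefficients annihilate a space of modular forms of weight $1+n/2$.

Let $p$ be an odd prime. As part of their theory of rigid meromorphic cocycles, Darmon, Gehrmann and Lipnowski \cite{DGL} found a $p$-adic version of this construction. Let $(V,Q)$ be a \emph{positive definite} rational quadratic space of dimension $n+2$, and let $\cQ_V$ be its quadric of isotropic lines. Their symmetric space $X_V$ consists of the points of $\cQ_V$ over $\C_p$ which are not orthogonal to any isotropic line of $V_p=V\otimes\Q_p$. The input is a finite family of integers $c(m,\beta)$ that annihilates the modular forms of weight $1+n/2$ and level $\Gamma_0(p)$. We call such a family admissible (Definition \ref{def:adm}). It assigns a multiplicity $c(x)$ to each vector $x\in V$, and for a lattice $\Lambda\subset V_p$ the finite products
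\begin{equation}\label{intro1}
\tag{1} J_k^\Lambda(\xi)\coloneqq\prod_{x\in V\cap p^{-k}\Lambda}(x,\xi)^{c(x)}
\end{equation}
converge, up to scaling, to a rigid meromorphic function $J$ on $X_V$. This is the $p$-adic Borcherds product of $c$.

If $V_p$ is split of dimension $3$ or $4$, then $X_V$ is the Drinfeld upper half-plane or its square. Its $p$-arithmetic quotients are Shimura curves or quaternionic Shimura surfaces, and $p$-adic Borcherds products can be studied by means of the algebraic geometry of these varieties (see the introduction of \cite{DGL}, and \cite{BDGR}). In higher dimensions there is no such uniformization by $X_V$. It is observed in \cite[Section 1.3]{DGL} that $X_V$ lies in a $p$-adic period domain, strictly so from dimension $5$ on, but to our knowledge the function $J$ has not been related to any algebraic object. This leaves the following problem.

\medskip\medskip
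\noindent
{\bf Question A}. {\em
Let $\dim V\geq 5$. Do the $p$-adic Borcherds products of $V$ come from a Shimura variety?
}

\medskip

We answer this question for every $V$. Let $U$ be the quadratic space of signature $(n,2)$ that is isometric to $V$ at all primes different from $p$. The supersingular part of its Shimura variety $S$ is uniformized by a Rapoport--Zink space $M$, and there are \'etale maps
\[
S\xleftarrow{\ \theta\ }M\xrightarrow{\ \pi\ }\cQ_V,
\]
where $\pi$ is the crystalline period map. The fibres of $\pi$ are infinite: they are the $p$-power isogeny classes. Hence one cannot expect $\pi^*J$ to be the pullback of a single rational function on $S$. We consider instead the whole sequence of classical Borcherds products $\Psi_k$ on $S$ with
\begin{equation}\label{intro2}
\tag{2} \dv(\Psi_k)=\sum_{m,\beta}c(m,\beta)\cdot Z(p^{2k}m,p^k\beta).
\end{equation}
Our main result says that the sequences \eqref{intro1} and \eqref{intro2} have the same limit.

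\medskip\medskip
\noindent
{\bf Theorem B [Theorem \ref{thm:main}]}. {\em
Let $\dim V\geq5$ and let $c$ be admissible. Then
\[
\lim_{k\to\infty}\theta^*\dlog\Psi_k=\pi^*\dlog J,
\]
uniformly on every affinoid in $\pi^{-1}(X_V)$. If $c$ lies in a certain subgroup of finite corank, then the functions $\theta^*\Psi_k$ themselves converge to $\pi^*J$, after scaling, on every connected affinoid in $\pi^{-1}(X_V)$.
}

\medskip

It is not hard to see that the divisors of the two sides agree in the limit. The content of the theorem is that no invertible function survives as a correction factor. The proof also describes $\Psi_k$ near the supersingular points whose period lies outside $X_V$.

\medskip\medskip
\noindent
{\bf Theorem C [Theorem \ref{thm:local}]}. {\em
Let $\dim V\geq 5$ and let $c$ be admissible. For every $z_0\in M(\C_p)$ there are a polydisc $B$ around $z_0$ and a lattice $\Lambda\subset V_p$ such that $u_k=\theta^*\Psi_k/\pi^*J_k^\Lambda$ is invertible on $B$ for large $k$, and $\log_p u_k-\log_p u_k(z_0)$ tends to $0$ uniformly on $B$.
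}

\medskip

The method also applies to modular polynomials. Here $V=\Hom(E_1,E_2)\otimes\Q$ for two supersingular elliptic curves over $\overline{\mathbb{F}}_p$, and $\pi$ is the product of two Gross--Hopkins period maps \cite{GH}. Since $V_p$ is anisotropic, the product $J$ is finite, and we obtain an algebraicity statement.

\medskip\medskip
\noindent
{\bf Theorem D [Theorem \ref{thm:modpoly}]}. {\em
Let $c(m)$, $m\geq1$, be finitely many integers that annihilate the Fourier coefficients of the Eisenstein series $E_2$ and of all modular forms of weight $2$ on $\Gamma_0(p)$. Put
\[
R_k\coloneqq\prod_m\Phi_{mp^{2k}}^{\,c(m)},\qquad R(\xi)\coloneqq\prod_{x\in\Hom(E_1,E_2)/\pm1}(x,\xi)^{c(\deg x)}.
\]
If $z$ and $z'$ are lifts of $(E_1,E_2)$ to pairs of non-isogenous elliptic curves over $\cO_{\C_p}$, then
\[
\lim_{k\to\infty}\frac{R_k(z)}{R_k(z')}=\frac{R(\pi(z))}{R(\pi(z'))}.
\]
If the four lifted curves have complex multiplication, then this limit lies in the compositum of their CM fields.
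}

\medskip

We do not prove the algebraicity conjecture of \cite{DGL}. In the definite case, Theorem B turns ratios of special values into $p$-adic limits of CM values of classical Borcherds products, but it does not decide whether these limits are algebraic.

The proof of Theorem B has two steps. The function $\Psi_k$ depends on a lattice in $U_p$. Changing this lattice multiplies $\Psi_k$ by norms along high powers of a Hecke correspondence at $p$, and we show that their logarithmic derivatives are $O(p^{-k(n-1)})$. Thus the limit exists and is invariant under $p$-power isogenies, so it descends along $\pi$. In the second step we show that its difference with $\dlog J$ extends across the boundary of $X_V$, far enough to be regular on a general conic in $\cQ_V$. It therefore vanishes.

Several of the ideas have precedents. The convergence of iterated norms goes back to Coleman \cite{Col}, and the smallness of traces in deeply ramified towers to Tate \cite{Tate}; the latter is used for Shimura varieties by Scholze \cite{Sch}. Moving points towards the ordinary locus by a Hecke operator is the mechanism behind the analytic continuation theorems of Buzzard \cite{Buz} and Kassaei \cite{Kas}, and we read this dynamics on the flag variety as in Boxer--Pilloni \cite{BP}. That the fibres of $\pi$ are isogeny classes is due to Gross--Hopkins and Rapoport--Zink \cite{GH,RZ}. Townsend \cite{Tow} uses the resulting stabilization of Hecke curves on supersingular discs to study their equidistribution.

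The article is arranged as follows. Section \ref{sec:products} introduces the two families of products, and Section \ref{sec:periods} collects what we need about the two period maps. The contraction estimate is proved in Section \ref{sec:contraction}. Theorems B and C are deduced in Section \ref{sec:comparison}, and Section \ref{sec:modpoly} treats modular polynomials.

\section*{Preliminaries and notations}
\subsubsection*{General notations}
The prime $p$ is odd and $|p|=p^{-1}$. We fix an isomorphism $\C\simeq\C_p$ and write $\log_p$ for the logarithm on $\C_p^\times$ with $\log_p(p)=0$. Analytic spaces are Berkovich spaces over $\C_p$, and a variety and its analytification are denoted by the same letter. Affinoids and polydiscs are closed and strict. Convergence on an affinoid refers to the supremum norm. A sequence of meromorphic forms converges to $\omega$ if its difference with $\omega$ is eventually regular and tends to $0$. For meromorphic functions we use quotients in place of differences.

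\subsubsection*{Quadratic spaces}
We write $(x,y)=Q(x+y)-Q(x)-Q(y)$. The space $V$ is positive definite of dimension $n+2$, and $n\geq3$ until Section \ref{sec:modpoly}. The space $U$ has signature $(n,2)$ and the same determinant as $V$, and $U_\ell\simeq V_\ell$ for all primes $\ell\neq p$. We put $G\coloneqq\GSpin(U)$. In the analytic quadric $\cQ_V$ we consider the open subsets
\[
X_V\coloneqq\cQ_V\setminus\bigcup_{w}w^\perp\ \subset\ \cQ_V^{\mathrm a}\coloneqq\cQ_V\setminus\bigcup_{T}\PP(T),
\]
where $w$ runs through the non-zero isotropic vectors and $T$ through the totally isotropic subspaces of $V_p$. In \cite{DGL} the space $V_p$ is assumed to contain a self-dual lattice. As in \cite{GS}, we drop this assumption. For $0\neq x\in V$ we denote by $\Delta_x$ the hyperplane section $x^\perp$ of $\cQ_V$.

\subsubsection*{Schwartz functions}
Let $E$ be $U_p$ or $V_p$. We denote by $\cS(E)$ the group of locally constant, compactly supported functions $E\to\Z$ that are invariant under scaling by $\Z_p^\times$, and by $\cS_0(E)$ the subgroup of those vanishing at $0$. For $\varphi\in\cS(E)$ we put
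\[
\varphi_k(x)\coloneqq\varphi(p^kx)\cdot\mathbf 1_{\Z_p}(Q(x)).
\]
If $\varphi$ vanishes on the isotropic cone, then $|Q|$ is bounded below on its support, and so $\varphi_k=0$ for large $k$. In other words, \emph{for large $k$ the function $\varphi_k$ only depends on the restriction of $\varphi$ to the cone}. We also note that
\begin{equation}\label{eq:step}
\tag{3}\varphi_{k}-\varphi_{k-1}=\varphi'_{k}\qquad\text{with}\qquad\varphi'\coloneqq\varphi-\varphi(p^{-1}\,\cdot\,)\in\cS_0(E).
\end{equation}

\section{Two families of products}\label{sec:products}
In this section we define admissible coefficients and attach to them products on the definite and on the indefinite side.

\subsection{Admissible coefficients}
Fix a $\Z[1/p]$-lattice $L\subset V$ on which $Q$ is $\Z[1/p]$-valued. Its discriminant module $\D=L^\#/L$ is a finite quadratic module of order prime to $p$. Let $\rho_\D$ be the associated Weil representation on $\C[\D]$, and let $\chi$ be the $\mathrm{ord}_p(\det V)$-th power of the Legendre symbol modulo $p$, viewed as a character of $\Gamma_0(p)$. We denote by $\mathbf M$ the finite-dimensional space of holomorphic modular forms of weight $1+n/2$ and type $\rho_\D\otimes\chi$ for the metaplectic cover of $\Gamma_0(p)$. The Fourier coefficients of $g\in\mathbf M$ are written $a_g(m,\beta)$, with $m\in\Z_{(p)}$ and $\beta\in\D$.

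\begin{definition}\label{def:adm}
A finitely supported family of integers $c(m,\beta)$, indexed by positive $m\in\Z_{(p)}$ and $\beta\in\D$, is \emph{admissible} if $\sum_{m,\beta}c(m,\beta)\,a_g(m,\beta)=0$ for all $g\in\mathbf M$.
\end{definition}

We fix an admissible $c$. For $x\in V$ we put $c(x)\coloneqq c(Q(x),x+L)$ whenever this is defined, and $c(x)\coloneqq0$ otherwise. The next lemma explains why level $\Gamma_0(p)$ suffices for all that follows.

\begin{lemma}\label{lem:level}
Let $E$ be $U_p$ or $V_p$, and let $\varphi\in\cS(E)$. For large $k$, the upper triangular Iwahori subgroup $I\subset\SL_2(\Z_p)$ acts on $\varphi_k$ by $\chi$ in the Weil representation.
\end{lemma}
\begin{proof}
As $p$ is odd, the metaplectic cover splits over $\SL_2(\Z_p)$. The matrix $\begin{psmallmatrix}1&b\\0&1\end{psmallmatrix}$ acts by multiplication by $\mathbf e(bQ(x))$, where $\mathbf e$ is an additive character with kernel $\Z_p$. The matrix $\begin{psmallmatrix}t&0\\0&t^{-1}\end{psmallmatrix}$ sends $\psi$ to $\chi(t)\psi(t\,\cdot\,)$. The character is the same for both spaces, because they have the same determinant. Finally, the Weyl element acts by a multiple of the Fourier transform.

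For large $k$, the Fourier transform of $\psi=\varphi(p^k\,\cdot\,)$ is supported in $\{Q\in\Z_p\}$. Then $\psi$ is fixed by the lower unipotent matrices, so the lower triangular part $I^-$ of $I$ acts on $\psi$ by $\chi$. Since $I=\begin{psmallmatrix}1&\Z_p\\0&1\end{psmallmatrix}\cdot I^-$, the average of $\psi$ over the upper unipotent matrices is its projection to the $\chi$-eigenspace of $I$. This average is $\varphi_k$.
\end{proof}

\subsection{The definite side}
Let $\varphi\in\cS(V_p)$. By Lemma \ref{lem:level}, the theta series with components $\sum_{x\in\beta}\varphi_k(x)q^{Q(x)}$ belongs to $\mathbf M$ for large $k$. Therefore
\begin{equation}\label{eq:degree}
\sum_{x\in V}c(x)\varphi_k(x)=0\qquad\text{for large }k,
\end{equation}
and the finite product $P_k(\varphi)\coloneqq\prod_{x\in V}(x,\xi)^{c(x)\varphi_k(x)}$ is a rational function of $\xi\in\cQ_V$. For a lattice $\Lambda\subset V_p$ we put $J_k^\Lambda\coloneqq P_k(\mathbf 1_\Lambda)$. The following is the construction of \cite[Proposition 3.26]{DGL}. We include the argument, since we need it for arbitrary lattices.

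\begin{proposition}\label{prop:J}
There is a rigid meromorphic function $J$ on $X_V$ with divisor $\sum_xc(x)\Delta_x$ such that, for every lattice $\Lambda$, suitable scalar multiples of the $J_k^\Lambda$ converge to $J$ on every affinoid in $X_V$.
\end{proposition}
\begin{proof}
Let $A\subset X_V$ be an affinoid. By \eqref{eq:step}, it suffices to show the following for $\varphi\in\cS_0(V_p)$ and $0<\varepsilon<1$: for large $k$, the function $P_k(\varphi)$ is on $A$ a constant times an analytic function within $\varepsilon$ of $1$.

By linearity we may assume that $\varphi$ is the characteristic function of $\Omega=\Z_p^\times\cdot(y_0+p^r\Lambda)$, where $y_0$ lies in a fixed compact subset of $V_p\setminus\{0\}$ and $r$ is as large as we like. If $\Omega$ does not meet the cone, then $P_k(\varphi)=1$ for large $k$. Otherwise we can take $y_0$ to be isotropic. By compactness, $|(y_0,\xi)|/\|\xi\|$ is bounded below on $A$, uniformly in $y_0$. Hence, if $r$ is large, then for every $y\in\Omega$ we have $(y,\xi)=\lambda\cdot(y_0,\xi)\cdot(1+\delta(\xi))$ with $\lambda\in\Z_p^\times$ and $|\delta|\leq\varepsilon$ on $A$. The factors $(y_0,\xi)$ cancel in $P_k(\varphi)$ by \eqref{eq:degree}.
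\end{proof}

\subsection{The indefinite side}\label{sec:indef}
Fix a lattice $L_p\subset U_p$ on which $Q$ is $\Z_p$-valued. We identify $V\otimes\A_f^p$ with $U\otimes\A_f^p$ by an isometry, which will be specified in Proposition \ref{prop:unif}. Each $\beta\in\D$ then defines a compact open subset of $U\otimes\A_f^p$. Choose a neat compact open subgroup $K^p\subset G(\A_f^p)$ that preserves all of them. For a compact open subgroup $K\subset G(\Q_p)$, let $S_K$ be the Shimura variety of $G$ of level $K^pK$ over $\C_p$.

Let $\psi$ be a $K$-invariant Schwartz function on $U_p$. We denote by $Z(m,\beta,\psi)$ the special divisor on $S_K$ attached to $m$ and to the Schwartz function $\mathbf 1_\beta\otimes\psi$ (see \cite{Kud}), and we put
\[
D(\psi)\coloneqq\sum_{m,\beta}c(m,\beta)\cdot Z(m,\beta,\psi).
\]
These divisors are compatible with change of level. The group $G(\Q_p)$ acts on the tower $(S_K)_K$ from the right, and $g^*D(\psi)=D(\psi\circ g^{-1})$.

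\begin{lemma}\label{lem:principal}
Let $\varphi\in\cS(U_p)$. Then $D(\varphi_k)$ is torsion in $\Pic(S_K)$ for all $k$ beyond a bound that does not depend on $c$.
\end{lemma}
\begin{proof}
By the theorem of Borcherds \cite{Bor99}, completed by McGraw \cite{McG}, the generating series of special divisors is a holomorphic modular form of weight $1+n/2$ for the Weil representation of $U$, with coefficients in $\Pic(S_K)\otimes\Q$. We evaluate it at the functions $\mathbf 1_\beta\otimes\varphi_k$. By Lemma \ref{lem:level}, the result lies in $\mathbf M\otimes\Pic(S_K)$ for large $k$, and so it is annihilated by $c$.
\end{proof}

If $N\cdot D(\psi)=\dv(F)$ with $N\geq 1$, we put
\[
\omega(\psi)\coloneqq N^{-1}\dlog F.
\]
The boundary of the Baily--Borel compactification has codimension at least $2$, so invertible regular functions on $S_K$ are locally constant. It follows that $\omega(\psi)$ is well defined and additive in $\psi$, and that $g^*\omega(\psi)=\omega(\psi\circ g^{-1})$.

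For large $k$ we denote by $\Psi_k$ the Borcherds product with divisor $D((\mathbf 1_{L_p})_k)$, which is the divisor \eqref{intro2}. A priori only a power of $\Psi_k$ is a rational function. This is harmless for $\dlog\Psi_k=\omega((\mathbf 1_{L_p})_k)$ and for $\log_p\Psi_k$.

\section{Period maps}\label{sec:periods}
This section contains the facts from $p$-adic geometry on which the proof relies.

\subsection{The Hodge--Tate period map}
Let $S_\infty$ be the Shimura variety of infinite level at $p$. Its underlying topological space is $\varprojlim_KS_K$, and the maps $S_\infty\to S_K$ are open and topologically proper. The locus $S_K^{\mathrm{gd}}$ on which the Kuga--Satake abelian variety has potentially good reduction is compact. Its preimage $S_\infty^{\mathrm{gd}}$ is stable under $G(\Q_p)$.

\begin{proposition}\label{prop:HT}
There is a map $h\colon S_\infty\to\cQ_U$ with $h(zg)=g^{-1}h(z)$ for $g\in G(\Q_p)$, which has the following properties.
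\begin{enumerate}
\item The pullback of $\Omega^1_{S_K}$ to $S_\infty$ is $G(\Q_p)$-equivariantly isomorphic to the pullback by $h$ of the tangent bundle of $\cQ_U$.
\item If $z$ lies over the support of $Z(m,\beta,\psi)$, then $h(z)$ is orthogonal to a vector in the support of $\psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
This is the Hodge--Tate period map of \cite{Sch} and \cite[Theorem 2.1.3]{CS}. The latter theorem identifies, equivariantly and up to Tate twists, the graded pieces of the Hodge filtration of the de Rham realization of $U$ with those of the filtration $h\subset h^\perp\subset U\otimes\cO$. The line $\mathrm{Fil}^1$ corresponds to the quotient $(U\otimes\cO)/h^\perp=h^\vee$, and $\mathrm{gr}^0$ corresponds to $h^\perp/h$. The Kodaira--Spencer isomorphism $\Omega^1\simeq\mathrm{Fil}^1\otimes\mathrm{gr}^0$ thus identifies $\Omega^1$ with $\Hom(h,h^\perp/h)$, which is (1). A special endomorphism preserves the Hodge--Tate filtration, so its $p$-adic realization lies in $h^\perp$. This is (2).
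\end{proof}

\subsection{The crystalline period map}
We use the uniformization of the supersingular locus in the following form.

\begin{proposition}\label{prop:unif}
For a suitable isometry $V\otimes\A_f^p\simeq U\otimes\A_f^p$ there is a tower $(M_K)_K$ of smooth analytic spaces, with finite \'etale transition maps, limit $M_\infty$ and an action of $G(\Q_p)$, together with \'etale maps
\[
\theta\colon M_K\too S_K\qquad\text{and}\qquad\pi\colon M_K\too\cQ_V.
\]
The map $\theta$ is equivariant and has image in $S_K^{\mathrm{gd}}$. Writing $h$ for $h\circ\theta$, the following hold.
\begin{enumerate}
\item The image of $\pi$ contains $\cQ_V^{\mathrm a}$, and $M_\infty$ is a $G(\Q_p)$-torsor over it.
\item For every geometric point $z$ of $M_\infty$ there is a bijective isometry
\[
\rho_z\colon V_p\cap\pi(z)^\perp\too U_p\cap h(z)^\perp.
\]
\item We have $\theta^*D(\psi)=\sum_{x\in V}c(x)\,\psi(\rho_z(x))\cdot\pi^*\Delta_x$, where $\psi(\rho_z(x))$ is a locally constant function of $z\in\pi^{-1}(\Delta_x)$.
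\item Suppose that $K$ preserves $L_p$. For every $z_0\in M_K(\C_p)$ there are a polydisc $B$ around $z_0$ and a lattice $\Lambda\subset V_p$ such that $\rho_z^{-1}(L_p)=\Lambda\cap\pi(z)^\perp$ for all $z\in B(\C_p)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume first that $L_p$ is self-dual. We take the tower over the generic fibre of the Rapoport--Zink space of Howard--Pappas \cite{HP} and Kim \cite{Kim1}, and $\theta$ is the uniformization map of \cite[Section 7.2]{HP} and \cite{Kim2}. By \cite[Section 7.2]{HP}, the special quasi-endomorphisms of a supersingular point form a space isometric to $V$. Their $\ell$-adic realizations give the adelic isometry. Their crystalline realizations trivialize the de Rham bundle on $M_K$ horizontally, and $\pi$ is the position of the line $\mathrm{Fil}^1$.

The tower is a local Shimura variety (see \cite[Lecture 24]{SW} and \cite{Shen}). Thus $M_\infty$ parametrizes modifications of $G$-bundles on the Fargues--Fontaine curve \cite{FF}, and it is a $G(\Q_p)$-torsor over the set of those $\xi$ for which the modification $\mathcal E_\xi$ of $\mathcal V\coloneqq V_p\otimes\cO$ of type $(1,0,\dots,0,-1)$ at $\xi$ is semistable. Suppose that $\mathcal E_\xi$ is not semistable. Its part $\mathcal P$ of positive slopes is totally isotropic, and $\deg(\mathcal P\cap\mathcal V)\geq\deg\mathcal P-1\geq0$. Hence $\mathcal P\cap\mathcal V=T\otimes\cO$ for a totally isotropic subspace $T\subset V_p$. As $\mathcal P\not\subset\mathcal V$, we get $\xi\in\PP(T)$. This proves (1).

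A geometric point $z$ identifies $\mathcal E_{\pi(z)}$ with $U_p\otimes\cO$. The intersection of this bundle with $\mathcal V$ consists of the sections of $\mathcal V$ whose value at the point of modification lies in $\pi(z)^\perp$. Symmetrically, it consists of the sections of $U_p\otimes\cO$ whose value lies in $h(z)^\perp$. Taking global sections gives (2). In terms of the $p$-divisible group $X_z$, the vectors $y\in V_p\cap\pi(z)^\perp$ are those which lift to quasi-endomorphisms of $X_z$, and $\rho_z(y)$ is the action of the lift on the Tate module.

By the Serre--Tate theorem, the special quasi-endomorphisms at $\theta(z)$ are therefore the vectors $x\in V\cap\pi(z)^\perp$. Each of them defines a branch of a special divisor. A local equation for this branch is the pairing of $\mathrm{Fil}^1$ with the horizontal section through $x$, that is, $(x,\pi(\,\cdot\,))$. This gives (3).

For (4), let $\Lambda$ be the lattice of all $y\in V_p$ that are endomorphisms of $X_{z_0}$ over $\cO_{\C_p}/p$. Choose $B$ so small that its points are congruent to $z_0$ modulo $p$. Since $p$ is odd, Grothendieck--Messing theory shows that $y\in V_p$ lifts to an endomorphism of $X_z$ if and only if $y\in\Lambda$ and $y\perp\pi(z)$. On the other hand, the lift of $y\perp \pi(z)$ is an endomorphism if and only if $\rho_z(y)\in L_p$.

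In general, choose a positive definite space $W$ and a self-dual lattice in $(U\oplus W)_p$ that meets $U_p$ in $L_p$ (see \cite[Section 6]{MP}). Let $\widetilde M_\infty$ be the space constructed above for $U\oplus W$. The associated definite space is $V\oplus W$. After translating by an element of $\GSpin(U\oplus W)(\A_f^p)$, we may assume that the adelic isometry is the identity on $W$. We define $M_\infty\subset\widetilde M_\infty$ by the conditions that $\pi(z)\perp W$ and that $\rho_z$ is the identity on $W_p$. As $G$ is the pointwise stabilizer of $W$, Witt's theorem shows that $M_\infty$ is a $G(\Q_p)$-torsor over $\cQ_V\cap\pi(\widetilde M_\infty)$, which contains $\cQ_V^{\mathrm a}$. We put $M_K\coloneqq M_\infty/K$.

The Shimura variety of $U$ parametrizes the points of the Shimura variety of $U\oplus W$ together with an embedding of $W$ into the special quasi-endomorphisms whose adelic realization is the standard one (see \cite[Section 4.4]{AGHM}). Hence the uniformization map induces $\theta\colon M_K\to S_K$. It is unramified, and both spaces are smooth of dimension $n$, so it is \'etale. Statements (2), (3) and (4) follow by restricting to vectors orthogonal to $W$.
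\end{proof}

We put $M_K^\circ\coloneqq\pi^{-1}(X_V)$. Statement (2) has the following consequence, which links the two period maps:
\begin{equation}\label{eq:key}
z\in M_\infty^\circ\quad\Longrightarrow\quad(h(z),e)\neq0\ \text{ for every isotropic }0\neq e\in U_p.
\end{equation}

\section{Contraction by a Hecke operator}\label{sec:contraction}
The aim of this section is to prove the following counterpart of Proposition \ref{prop:J}.

\begin{theorem}\label{thm:contraction}
Let $\varphi\in\cS_0(U_p)$ be $K$-invariant.
\begin{enumerate}
\item On every affinoid $A\subset M_K^\circ$, the forms $\theta^*\omega(\varphi_k)$ are regular for large $k$ and tend to $0$.
\item There is a subgroup of finite corank of the admissible families, depending only on $\varphi$, with the following property. For $c$ in this subgroup and large $k$, the divisor $D(\varphi_k)$ is principal, and on every affinoid $A\subset M_K^\circ$ we have $\theta^*\omega(\varphi_k)=db_k$ with $b_k\in\cO(A)$ tending to $0$.
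\end{enumerate}
\end{theorem}

\subsection{Overview of the proof}
For large $k$, the support of $\varphi_k$ consists of large vectors that point in almost isotropic directions. We cut it into pieces according to the direction. For each piece, increasing $k$ amounts to applying a Hecke correspondence of degree $p^n$. By \eqref{eq:key}, its iterates move $A$ into a compact region that is disjoint from the divisor. Each step shrinks cotangent vectors by the factor $|p|$. We convert this into a bound for traces by completing a $1$-form to a form of top degree, for which traces preserve integrality.

\subsection{Traces of forms of top degree}
The following lemma is a form of the integrality of the trace in Grothendieck duality. We give a direct proof.

\begin{lemma}\label{lem:trace}
Let $B$ be the unit polydisc with coordinates $t_1,\dots,t_n$ and Gauss point $\zeta$, let $Y\to B$ be finite \'etale, and let $\alpha\in\Omega^n(Y)$. Suppose that near each point $y$ over $\zeta$ we can write $\alpha=g_0\,dg_1\wedge\dots\wedge dg_n$ with $|g_i(y)|\leq1$ for all $i$. Then $\Tr(\alpha)=b\,dt_1\wedge\dots\wedge dt_n$ with $|b|\leq1$ on $B$.
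\end{lemma}
\begin{proof}
It suffices to bound $|b(\zeta)|$. The local ring $F$ of $B$ at $\zeta$ is a henselian valued field, and the derivations $\partial_i=\partial/\partial t_i$ satisfy $|\partial_if|\leq|f|$ on $F$. They extend uniquely to the local ring $F'$ at $y$, which is a finite extension of $F$. We have to show that
\[
\bigl|\Tr_{F'/F}\bigl(g_0\det(\partial_ig_l)_{1\leq i,l\leq n}\bigr)\bigr|\leq1,
\]
and we may assume that no $g_i$ is zero.

Adjoin a variable $s$, endow $F(s)$ with the Gauss norm, and put $\partial_0=\partial/\partial s$. The rule
\[
\delta\{f_0,\dots,f_n\}\coloneqq\det(\partial_if_l/f_l)_{0\leq i,l\leq n}
\]
defines a homomorphism on the Milnor $K$-group $K_{n+1}^M$ of every finite extension of $F(s)$. On $K^M_{n+1}(F(s))$ it takes values of norm at most $1$. Moreover $\delta\circ\Nm=\Tr\circ\,\delta$, because over a Galois closure the Milnor norm becomes the sum of the conjugates (see \cite[Section 7.3]{GSz}). We apply this to the symbol $\{1+sg,g_1,\dots,g_n\}$ with $g=g_0g_1\cdots g_n$, and find that
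\[
r(s)\coloneqq\Tr_{F'(s)/F(s)}\Bigl(\frac{g_0\det(\partial_ig_l)}{1+sg}\Bigr)
\]
has Gauss norm at most $1$. The polynomial $\Nm(1+sg)$ has integral coefficients and constant term $1$. Hence $r(s)\Nm(1+sg)$ is a polynomial with integral coefficients, and $|r(0)|\leq1$.
\end{proof}

\subsection{The Hecke operator}
The space $U_p$ is isotropic. Choose isotropic vectors $e,f\in U_p$ with $(e,f)=1$, and let $U_0$ be their orthogonal complement. For $u\in U_0$, let $\nu(u)\in G(\Q_p)$ be the unipotent element acting by
\[
e\mapsto e+u-Q(u)f,\qquad w\mapsto w-(u,w)f\quad(w\in U_0),\qquad f\mapsto f.
\]
Let $a\in G(\Q_p)$ be an element that fixes $U_0$ and satisfies $ae=p^{-1}e$ and $af=pf$. Then $a\nu(u)a^{-1}=\nu(pu)$.

By the Iwasawa decomposition, some compact open subgroup $K_*\subset G(\Q_p)$ is transitive on $\cQ_U(\Q_p)$. It has arbitrarily small open normal subgroups $K'$ with an Iwahori factorization
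\[
K'=\nu(\fa)\cdot K'_0\cdot K'_-
\]
(see \cite[Proposition 1.4.4]{Cas}). Here $\fa\subset U_0$ is a lattice, $K'_0$ preserves the lines through $e$ and $f$, and $K'_-$ lies in the unipotent radical of the stabilizer of the line through $e$. We fix such a subgroup, and for $k\geq0$ we define the compact open set
\[
Y_k\coloneqq\bigl\{x=\lambda e+w+\mu f\ :\ \lambda\in p^{-k}\Z_p^\times,\ w\in p^{-k}\fa,\ Q(x)\in\Z_p\bigr\}\subset U_p.
\]

\begin{lemma}\label{lem:pieces}
We have the following.
\begin{enumerate}
\item There is an integer $k_0$, independent of $c$, such that $Y_k$ is $K'$-stable and $D(\mathbf 1_{Y_k})$ is torsion for all $k\geq k_0$.
\item For all $k,j\geq0$, the set $Y_{k+j}$ is the disjoint union of the sets $\nu(u)a^jY_k$ for $u\in\fa/p^j\fa$.
\item Let $\varphi\in\cS_0(U_p)$ be $K'$-invariant. There are finitely many integers $m_s,i_s$ and elements $g_s\in K_*$ such that $\varphi_k=\sum_sm_s\mathbf 1_{g_sY_{k-i_s}}$ for large $k$.
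\end{enumerate}
\end{lemma}
\begin{proof}
We have $\mathbf 1_{Y_k}=(\mathbf 1_{Y_0})_k$, and $Y_0$ meets the cone in the set
\[
\Sigma=\Z_p^\times\cdot\nu(\fa)e=\Z_p^\times\cdot K'e.
\]
So the finitely many $K'$-translates of $\mathbf 1_{Y_0}$ agree on the cone. Together with Lemma \ref{lem:principal} this gives (1).

A vector with $\lambda\neq0$ is determined by $(\lambda,w)$ and its length. The element $\nu(u)a^j$ sends $(\lambda,w)$ to $(p^{-j}\lambda,w+p^{-j}\lambda u)$. For a fixed $\lambda\in p^{-k}\Z_p^\times$, the vectors $p^{-j}\lambda u$ run through $p^{-k-j}\fa/p^{-k}\fa$. This proves (2).

Since $K'$ is normal in $K_*$, every orbit of $\Z_p^\times\times K'$ on the non-zero isotropic vectors is of the form $p^ig\Sigma$ with $g\in K_*$. Thus $\varphi$ agrees on the cone with a finite combination of functions $\mathbf 1_{p^igY_0}$, and (3) follows.
\end{proof}

Put $K_j\coloneqq K'\cap a^jK'a^{-j}$, and consider the \'etale maps
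\[
M_{K'}\xleftarrow{\ p_1\ }M_{K_j}\xrightarrow{\ p_2\ }S_{K'},\qquad p_1(z)=z,\quad p_2(z)=\theta(za^j).
\]
For a differential form $\alpha$ on an open subset of $S_{K'}$ we write $\mathrm U^j\alpha\coloneqq\Tr_{p_1}(p_2^*\alpha)$, wherever this is defined. By the Iwahori factorization, the elements $\nu(u)$ with $u\in\fa/p^j\fa$ represent $K'/K_j$. Lemma \ref{lem:pieces}(2) therefore yields
\begin{equation}\label{eq:hecke}
\theta^*\omega(\mathbf 1_{Y_{k_0+j}})=\mathrm U^j\omega(\mathbf 1_{Y_{k_0}}).
\end{equation}

\subsection{The estimate}
The complement of $e^\perp$ in $\cQ_U$ is the affine space attached to $U_0$, by means of $v\mapsto[f+v-Q(v)e]$. If $h(z)$ lies in this chart, then we denote its coordinate by $v(z)$. A direct computation gives
\begin{equation}\label{eq:scaling}
v(za^j)=p^j\cdot v(z).
\end{equation}
Fix a norm on $U_0$. The set $Y_{k_0}$ is compact, and $(x,f)\neq0$ for $x\in Y_{k_0}$. So there is an $\varepsilon>0$ such that no point of the chart with $\|v\|<2\varepsilon$ is orthogonal to a vector of $Y_{k_0}$. We put
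\[
\mathcal W_\infty\coloneqq\{z\in S_\infty:\|v(z)\|<2\varepsilon\},\qquad\mathcal K_\infty\coloneqq\{z\in S_\infty^{\mathrm{gd}}:\|v(z)\|\leq\varepsilon\},
\]
and denote by $\mathcal W\supset\mathcal K$ their images in $S_{K'}$. The set $\mathcal W$ is open and $\mathcal K$ is compact. By Proposition \ref{prop:HT}(2), the divisor $D(\mathbf 1_{Y_{k_0}})$ does not meet $\mathcal W$, for any $c$.

We fix connected affinoids $W_1,\dots,W_r\subset\mathcal W$ whose interiors cover $\mathcal K$, such that each of them carries functions $g_1,\dots,g_n$ of norm at most $1$ whose differentials form a basis of $\Omega^1$.

\begin{proposition}\label{prop:estimate}
Let $i\in\{0,1\}$, let $\alpha$ be an analytic $i$-form on an open neighbourhood of $\mathcal K$, and let $A\subset M_{K'}^\circ$ be an affinoid. Then $\mathrm U^j\alpha$ is defined on $A$ for large $j$, and its norm on $A$ is $O(p^{-j(n-i)})$.
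\end{proposition}
\begin{proof}
The preimage $A_\infty\subset M_\infty$ of $A$ is compact. By \eqref{eq:key}, the function $v$ is defined on $A_\infty$, and hence it is bounded there. By \eqref{eq:scaling}, we have $\theta(A_\infty a^j)\subset\mathcal K_\infty$ for large $j$. This proves the first claim.

The chart trivializes the tangent bundle of $\cQ_U$. By Proposition \ref{prop:HT}(1), the norm on $U_0$ thus induces a continuous metric $\|\cdot\|$ on $\Omega^1$ and its exterior powers at all points of $S_\infty$ and $M_\infty$ where $v$ is defined. By equivariance and \eqref{eq:scaling}, translation by $a^j$ carries a cotangent vector of norm $1$ at $z$ to a cotangent vector of norm $p^{-j}$ at $za^j$.

After passing to a finite covering, we may assume that $A$ has \'etale coordinates $t_1,\dots,t_n$. After rescaling them, the inverse function theorem shows that every $\C_p$-point of $A$ lies in a subdomain $B\subset A$ which they map isomorphically onto a polydisc of radius $1$. It suffices to bound $\mathrm U^j\alpha$ on each such $B$, with a constant independent of $B$ and $j$. By compactness, there is a constant $C$ such that
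\begin{itemize}
\item $\|dt_l\|\leq C$ on $A_\infty$ for all $l$,
\item $\|\alpha\|\leq C$ on $\mathcal K_\infty$, and
\item $\|dg_1\wedge\dots\wedge dg_n\|\geq C^{-1}$ on the part of $\mathcal K_\infty$ over each $W_s$.
\end{itemize}
Let $\tau$ be a wedge product of $n-i$ of the forms $dt_l$. Near any point $y\in p_1^{-1}(B)$ we can write
\[
p_2^*\alpha\wedge p_1^*\tau=g_0\cdot p_2^*(dg_1\wedge\dots\wedge dg_n).
\]
We lift $y$ to $z\in A_\infty$ and measure both sides at $za^j$. This gives $|g_0(y)|\leq C^{n-i+2}p^{-j(n-i)}$. The trace of the left-hand side is $\mathrm U^j\alpha\wedge\tau$, so Lemma \ref{lem:trace} gives the same bound for the coefficient of this form on $B$. As $\tau$ varies, we obtain all coefficients of $\mathrm U^j\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:contraction}}
Choose $K'\subset K$. The tower $M^\circ$ is stable under $G(\Q_p)$. By Lemma \ref{lem:pieces}(3), it is therefore enough to treat $\varphi=\mathbf 1_{Y_0}$ at level $K'$. The form $\alpha=\omega(\mathbf 1_{Y_{k_0}})$ is regular on $\mathcal W$, and (1) follows from \eqref{eq:hecke} and Proposition \ref{prop:estimate}, because $n\geq2$.

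For (2), let $\cO(W_s)^1$ be the group of functions $F$ with $|F-1|<1$ on $W_s$. The group $\cO(W_s)^\times/\C_p^\times\cO(W_s)^1$ has finite rank. Indeed, the valuations at the finitely many Shilov points lie in a finite-dimensional $\Q$-vector space, and the units of the reduction of $W_s$ are finitely generated modulo constants. Hence the admissible $c$ for which $D(\mathbf 1_{Y_{k_0}})=\dv(F)$ with $F|_{W_s}\in\C_p^\times\cO(W_s)^1$ for all $s$ form a subgroup of finite corank.

For such $c$, the divisor $D(\mathbf 1_{Y_{k_0+j}})$ is the divisor of a norm of $F$, and $\log_pF$ is an analytic function near $\mathcal K$. By \eqref{eq:hecke} we have $\theta^*\omega(\mathbf 1_{Y_{k_0+j}})=d(\mathrm U^j\log_pF)$. The functions $\mathrm U^j\log_pF$ tend to $0$ on $A$ by Proposition \ref{prop:estimate} with $i=0$. \qed

\section{Comparison of the two products}\label{sec:comparison}
We now prove Theorems B and C. Throughout, $K$ is a compact open subgroup that preserves $L_p$.

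\subsection{Descent along the period map}

\begin{lemma}\label{lem:descent}
There is an analytic $1$-form $\eta$ on $X_V$ such that $\theta^*\dlog\Psi_k-\pi^*\dlog J$ converges to $\pi^*\eta$ on every affinoid in $M_K^\circ$.
\end{lemma}
\begin{proof}
Let $\varphi\in\cS(U_p)$ be any function with $\varphi(0)=1$, and let $A$ be an affinoid in $M^\circ$ at a level that fixes $\varphi$. By \eqref{eq:step} and Theorem \ref{thm:contraction}(1), the restriction of $\theta^*D(\varphi_k)$ to $A$ is eventually independent of $k$. For a fixed $x$ with $c(x)\neq0$ and a fixed $z\in\pi^{-1}(\Delta_x)$, we have $\varphi_k(\rho_z(x))=1$ for large $k$. By Proposition \ref{prop:unif}(3), the eventual divisor is thus $\pi^*\dv(J)$. Hence the forms
\[
\theta^*\omega(\varphi_k)-\pi^*\dlog J
\]
are regular on $A$ for large $k$. Their successive differences tend to $0$, so they converge to a form $\eta_\varphi$ on $M^\circ$.

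Two choices of $\varphi$ differ by an element of $\cS_0(U_p)$. Another application of Theorem \ref{thm:contraction}(1) shows that $\eta_\varphi$ does not depend on $\varphi$. For $g\in G(\Q_p)$ we conclude that $g^*\eta_\varphi=\eta_{\varphi\circ g^{-1}}=\eta_\varphi$. By Proposition \ref{prop:unif}(1), the map $M_K^\circ\to X_V$ is an \'etale covering, and $M_K^\circ\times_{X_V}M_K^\circ$ is the union of the Hecke correspondences. Therefore $\eta_\varphi$ descends to $X_V$.
\end{proof}

\subsection{Extension across the boundary}

\begin{lemma}\label{lem:extension}
Let $z_0\in M_K(\C_p)$, and let $B$ and $\Lambda$ be as in Proposition \ref{prop:unif}(4), with $B$ so small that $\pi$ is an isomorphism from $B$ onto its image. Then $u_k\coloneqq\theta^*\Psi_k/\pi^*J_k^\Lambda$ is invertible on $B$ for large $k$, and $\dlog u_k$ converges on $B$ to a form that agrees with $\pi^*\eta$ on $B\cap M_K^\circ$.
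\end{lemma}
\begin{proof}
By statements (3) and (4) of Proposition \ref{prop:unif}, the divisor of $\theta^*\Psi_k$ on $B$ is
\[
\sum_{x\in V\cap p^{-k}\Lambda}c(x)\cdot\pi^*\Delta_x,
\]
which is also the divisor of $\pi^*J_k^\Lambda$. So $\dlog u_k$ is analytic on $B$. By Lemma \ref{lem:descent} and Proposition \ref{prop:J}, it converges to $\pi^*\eta$ on every affinoid in $B\cap M_K^\circ$. The image of the Gauss point of $B$ lies on no hyperplane section of $\cQ_V$, so this point belongs to $M_K^\circ$. The supremum norm on $B$ is attained at the Gauss point. Hence the sequence converges on all of $B$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
We have $\eta=0$.
\end{proposition}
\begin{proof}
Call a $3$-dimensional subspace $H\subset V\otimes\C_p$ \emph{general} if it lies over the generic point of the Grassmannian of $V_p$. As $\C_p$ has infinite transcendence degree over $\Q_p$, the general subspaces are dense for the $p$-adic topology.

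Let $H$ be general, and let $\mathcal C\coloneqq\cQ_V\cap\PP(H)$ be the associated smooth conic. A totally isotropic subspace $T\subset V_p$ satisfies $\dim T\leq\lfloor(n+2)/2\rfloor\leq n-1$, because $n\geq3$. Thus $H$ meets $T\otimes\C_p$ trivially, and $\mathcal C\subset\cQ_V^{\mathrm a}$. Moreover, $H$ lies in no hyperplane defined over $\Q_p$, so each such hyperplane meets $\mathcal C$ in finitely many points. It follows that $\mathcal C\setminus X_V$ consists of $\C_p$-points.

By Proposition \ref{prop:unif}(1), each of these points lifts to $M_K(\C_p)$. By Lemma \ref{lem:extension}, the restriction of $\eta$ to $\mathcal C\cap X_V$ extends to an open disc in $\mathcal C$ around it. Two such extensions agree wherever both are defined, because $\mathcal C\cap X_V$ is dense in $\mathcal C$. We obtain an analytic $1$-form on $\mathcal C\simeq\PP^1$, which must be zero.

Suppose that $\eta\neq0$. Then $\eta$ is non-zero on some tangent vector at a point $\xi\in X_V(\C_p)$, and we can choose this vector to be anisotropic in $\Hom(\xi,\xi^\perp/\xi)$. It is then tangent to a smooth conic. A small perturbation of the plane of this conic is general, and $\eta$ is still non-zero on the perturbed conic. This is a contradiction.
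\end{proof}

\subsection{Proof of the main theorems}

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $c$ be admissible.
\begin{enumerate}
\item The forms $\theta^*\dlog\Psi_k$ converge to $\pi^*\dlog J$ on every affinoid in $M_K^\circ$.
\item For $c$ in a subgroup of finite corank, $\Psi_k$ is a rational function for large $k$, and on every connected affinoid in $M_K^\circ$ suitable scalar multiples of the $\theta^*\Psi_k$ converge to $\pi^*J$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) is Lemma \ref{lem:descent} combined with Proposition \ref{prop:vanishing}.

For (2), we apply Theorem \ref{thm:contraction}(2) to $\varphi=\mathbf 1_{L_p}-\mathbf 1_{pL_p}$. We require in addition that $D((\mathbf 1_{L_p})_{k})$ is principal for one fixed large $k$, which does not change the corank. Then all later $\Psi_k$ are rational functions. On a connected affinoid $A\subset M_K^\circ$, the quotient $\theta^*(\Psi_k/\Psi_{k-1})$ is a constant times $\exp(b_k)$ for large $k$, and $b_k\to0$. After scaling, the functions $\theta^*\Psi_k/\pi^*J$ therefore converge to a unit on $A$. Its logarithmic derivative vanishes by (1), so it is constant.
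\end{proof}

\begin{theorem}\label{thm:local}
Let $n\geq3$, let $c$ be admissible and let $z_0\in M_K(\C_p)$. There are a polydisc around $z_0$ and a lattice $\Lambda\subset V_p$ such that, on this polydisc, $u_k=\theta^*\Psi_k/\pi^*J_k^\Lambda$ is invertible for large $k$ and $\log_pu_k-\log_pu_k(z_0)$ tends to $0$ uniformly.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:extension} and Proposition \ref{prop:vanishing}, the forms $\dlog u_k$ tend to $0$ on $B$. Their primitives vanishing at $z_0$ then tend to $0$ on every polydisc around $z_0$ of strictly smaller radius.
\end{proof}

\section{Modular polynomials}\label{sec:modpoly}
In the last section we take $n=2$, $U=(\mathrm M_2(\Q),\det)$ and $L_p=\mathrm M_2(\Z_p)$. At principal level, the components of $S_K$ are products of two modular curves.

Let $E_1,E_2$ be supersingular elliptic curves over $\overline{\mathbb F}_p$. We can take $V=\Hom(E_1,E_2)\otimes\Q$ with the degree form, and $L=\Hom(E_1,E_2)\otimes\Z[1/p]$. Then $\D$ and $\chi$ are trivial, and $\mathbf M$ is the space of modular forms of weight $2$ on $\Gamma_0(p)$. The space $V_p$ is anisotropic, so $X_V=\cQ_V$ and $M^\circ=M$. The lifts of $(E_1,E_2)$ to $\cO_{\C_p}$ are the points of an open bidisc, which is a component of $M_K$ for $K=G(\Z_p)$. On it, $\pi$ is the product of two Gross--Hopkins period maps, and $(x,\pi(z))=0$ if and only if the crystalline realization of $x$ respects the Hodge filtrations of the two lifts.

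We fix an admissible family $c(m)$, $m\geq1$, that also satisfies $\sum_mc(m)\sigma_1(m)=0$. If $m'$ denotes the prime-to-$p$ part of $m$, then the numbers $\sigma_1(m')$ are the coefficients of an Eisenstein series in $\mathbf M$. For a fixed $i\geq0$, the function $m\mapsto\sigma_1(mp^i)$ is a linear combination of $\sigma_1(m)$ and $\sigma_1(m')$. Consequently,
\begin{equation}\label{eq:sigma}
\sum_mc(m)\sigma_1(mp^i)=0\qquad\text{for all }i\geq0.
\end{equation}

\subsection{The boundary}
The boundary of the Baily--Borel compactification is now a divisor, and a function on $S_K$ is determined by its divisor only up to modular units. The next lemma removes this ambiguity.

\begin{lemma}\label{lem:boundary}
Let $\varphi\in\cS(U_p)$. For large $k$, a multiple of $D(\varphi_k)$ is the divisor of a rational function that has neither zeros nor poles along the components of the boundary.
\end{lemma}
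\begin{proof}
By taking norms, we reduce to principal level. We work on one component $Y\times Y$, with compactification $\overline Y\times\overline Y$. Lemma \ref{lem:principal} provides a function $F$ whose divisor is the closure of a multiple of $D(\varphi_k)$ plus
\[
C_1\times\overline Y+\overline Y\times C_2,
\]
where $C_1$ and $C_2$ are supported on the cusps. By the Manin--Drinfeld theorem, it suffices to show that $\deg C_1=\deg C_2=0$. Equivalently, the correspondence $D(\varphi_k)$ has to have bidegree $(0,0)$.

This can be checked after pushing forward to level one. Up to a scalar, the pushforward is $D(\varphi^\natural_k)$, where $\varphi^\natural$ is the average over $\SL_2(\Z_p)^2$ of a $G(\Z_p)$-translate of $\varphi$. The group $\SL_2(\Z_p)^2$ is transitive on the primitive matrices of rank one. So $\varphi^\natural$ agrees on the cone with a rational combination of the functions $\mathbf 1_{p^iL_p}$. For large $k$, the pushforward is therefore a combination of divisors $\sum_mc(m)\dv(\Phi_{mp^{2i}})$. Since $\Phi_N$ has degree $\sigma_1(N)$ in each variable, these have bidegree $(0,0)$ by \eqref{eq:sigma}.
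\end{proof}

\subsection{The limit formula}
Let $R_k$ and $R$ be as in Theorem D. The theta series of $\Hom(E_1,E_2)$ lies in $\mathbf M$. Hence $R$ is homogeneous of degree $0$, and it is a rational function on $\cQ_V$ defined over $\Q$.

\begin{theorem}\label{thm:modpoly}
Let $z$ and $z'$ be lifts of $(E_1,E_2)$ to pairs of non-isogenous elliptic curves over $\cO_{\C_p}$. Then
\[
\lim_{k\to\infty}\frac{R_k(z)}{R_k(z')}=\frac{R(\pi(z))}{R(\pi(z'))}.
\]
If the curves of the pair $z$ have complex multiplication by $F_1$ and $F_2$, then $R(\pi(z))\in F_1F_2$.
\end{theorem}
\begin{proof}
The hypothesis $n\geq3$ entered the proof of Theorem \ref{thm:main}(1) in three places. First, it ensured that $U_p$ is isotropic, which is clear here. Second, it was used to define $\omega(\psi)$. We now define $\omega(\psi)$ by means of functions without zeros or poles along the boundary. They are unique up to locally constant factors, their class is stable under products and under $G(\Q_p)$, and they exist by Lemma \ref{lem:boundary}. So $\omega$ is again additive and equivariant. Third, it was used in Proposition \ref{prop:vanishing}, which is now immediate: $\eta$ is a $1$-form on $\cQ_V\simeq\PP^1\times\PP^1$. The estimate of Proposition \ref{prop:estimate} gives decay as soon as $n\geq2$. Thus Theorem \ref{thm:main}(1) holds.

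The vectors $x$ and $-x$ define the same branch of a special divisor, and $R_k$ has bidegree $(0,0)$ by \eqref{eq:sigma}. Hence $\Psi_k=R_k^2$. An element of $L$ of integral degree lies in $\Hom(E_1,E_2)$, so $J=R^2$. It follows that on every closed subdisc of the bidisc, $R_k/\pi^*R$ is a unit for large $k$, and its logarithmic derivative tends to $0$. We choose such a subdisc that contains $z$ and $z'$ in a strictly smaller one, and integrate. This gives the formula. All values are finite and non-zero: if $(x,\pi(z))=0$ for some $0\neq x\in V$, then a multiple of $x$ lifts to an isogeny.

In the CM case, the group $F_1^\times\times F_2^\times$ acts on $V$ and preserves the line $\pi(z)$. It acts on $V\otimes F_1F_2$ through four distinct characters. Hence $\pi(z)$ is defined over $F_1F_2$, and so is $R(\pi(z))$.
\end{proof}

\begin{example}
Let $p\in\{3,5,7,13\}$. Then $\mathbf M$ is spanned by its Eisenstein series, and we may take $c(1)=-3$ and $c(2)=1$. There is a single supersingular $j$-invariant. Let $j_1,\dots,j_4$ be singular moduli for four distinct imaginary quadratic fields in which $p$ does not split. By Theorem \ref{thm:modpoly}, the sequence
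\[
\frac{\Phi_{2p^{2k}}(j_1,j_2)\cdot\Phi_{p^{2k}}(j_3,j_4)^3}{\Phi_{p^{2k}}(j_1,j_2)^3\cdot\Phi_{2p^{2k}}(j_3,j_4)}
\]
converges in $\C_p$ to an element of the compositum of these four quadratic fields.
\end{example}

\end{document}
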